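\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\abs#1{\lvert#1\rvert}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The zeros of Weng's zeta functions for $(G,P)/\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the Riemann hypothesis for Weng's zeta functions holds
  for every pair $(G,P)$ above a height which does not depend on the
  pair. For all but finitely many pairs, the number of zeros off the
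  central line is exactly the number of poles minus two, and every
  zero on the line is simple.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

To a split semisimple group $G$ over $\mathbb{Q}$ and a maximal
parabolic subgroup $P$, Weng \cite{Weng10} attached a zeta function
$\xi^{G/P}(s)$, built from a truncated period of an Eisenstein
series. The family contains his high rank zeta functions, which are
integrals over moduli spaces of semistable lattices. An account of the
whole theory is in \cite{Weng18}.

Weng conjectured a functional equation and the Riemann hypothesis for
each $\xi^{G/P}$. Komori \cite{Kom} proved the functional equation in
general. The Riemann hypothesis was verified for several groups of
small rank \cite{LS06,Suz07,Suz09,SW09,Ki10}. Ki, Komori and Suzuki
\cite{KKS} showed that, for a fixed pair, all but finitely many zeros
are simple and on the central line. They assumed a volume formula
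which was later established in \cite{Weng18}. Their theorem does not
say how many exceptional zeros there are or how high they can lie, and
they single out the low-lying zeros as the harder part of the problem.

In this paper we treat these zeros for all maximal parabolic
subgroups. We show that the exceptional zeros of all the functions
$\xi^{G/P}$ lie in one horizontal strip. Once the rank of $G$ exceeds
an absolute constant, we count them exactly: there is one for each
pole, apart from the two poles which every zeta function is expected
to have. Exceptional zeros do occur (see Section \ref{sec:example}),
so this count is the form which the Riemann hypothesis takes for a
general pair. We also determine, for every pair, the limiting
distribution of the gaps between the zeros. We have not computed the
absolute constants, and the exact count remains open for the finitely
many pairs which it does not cover.

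As in \cite{LS06,Ki10,KKS}, we write the zeta function as the sum of
two functions exchanged by the functional equation. The difficulty is
that the number of terms can be exponential in the rank, while the
estimates must hold down to the real axis, where single terms have
poles of high order. We control the terms through the simple roots of
the Levi subgroup which they reverse, and through the action of a
principal $\mathfrak{sl}_2$.

Section \ref{sec:results} fixes the notation and contains the
statements. Section \ref{sec:example} illustrates them on one family.
Section \ref{sec:preliminaries} collects the lemmas on roots and on
the Riemann zeta function. We count the exceptional zeros in Section
\ref{sec:proof}, and prove the other two theorems in Section
\ref{sec:fixed}.

\section{Weng's zeta functions and their zeros}
\label{sec:results}

Let $\Phi$ be the root system of $G$. We assume that it is
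irreducible, since the other simple factors would only contribute a
constant. Let $r$ be its rank, $\Delta=\{\alpha_1,\ldots,\alpha_r\}$ a
fundamental system, $\Phi_\pm$ the positive and negative roots,
$\lambda_1,\ldots,\lambda_r$ the fundamental weights and $\rho$ their
sum. Put $\Ht\alpha^\vee=\langle\rho,\alpha^\vee\rangle$. Let $W$ be
the Weyl group, $w_0$ its longest element, and
$\Phi_w=\Phi_+\cap w^{-1}\Phi_-$.

Let $P$ correspond to $\alpha_p$. Write $\Phi_p$ for the root system
with fundamental system $\Delta_p=\Delta\setminus\{\alpha_p\}$, and
$\rho_p$, $W_p$, $w_p$ for its Weyl vector, Weyl group and longest
element. Then $\rho=\rho_p+(c_p/2)\lambda_p$, where
$c_p=2\langle\lambda_p-\rho_p,\alpha_p^\vee\rangle$. Throughout, the
variables $s$ and $z$ are related by
\begin{equation}
  z=s+c_p/2,
\end{equation}
and the \emph{central line} is $\Re z=0$. For $\alpha\in\Phi$ put
\begin{equation}
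  k_\alpha=\langle\lambda_p,\alpha^\vee\rangle,\qquad
  m_\alpha=\langle\rho_p,\alpha^\vee\rangle\in\tfrac12\mathbb{Z},\qquad
  x_\alpha=k_\alpha z+m_\alpha=k_\alpha s+\Ht\alpha^\vee .
\end{equation}
Let $\xi(x)=\pi^{-x/2}\Gamma(x/2)\zeta(x)$. Put $g(h)=\xi(h)/\xi(h+1)$
for integers $h\geq2$, and $g(1)=1/\xi(2)$.

Let $\fW=\{w\in W\mid w\Delta_p\subset\Delta\cup\Phi_-\}$. For
$w\in\fW$ put $T_w(z)=L_wf_w(z)H_w(z)$, where
\begin{equation}
  L_w=\prod_{\alpha\in\Phi_w\cap\Phi_p}g(m_\alpha),\qquad
  f_w=\prod_{\alpha\in(w^{-1}\Delta)\setminus\Delta_p}\frac1{x_\alpha-1},\qquad
  H_w=\prod_{\alpha\in\Phi_w\setminus\Phi_p}\frac{\xi(x_\alpha)}{\xi(x_\alpha+1)}.
\end{equation}
By \cite[Proposition 2.2 and Theorem 2.3]{Kom}, the following agrees
with Weng's definition.

\begin{definition}
  The period and the zeta function of $(G,P)$ are
  \begin{equation}
    \omega(z)=\sum_{w\in\fW}T_w(z),\qquad
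    \xi^{G/P}(s)=\omega(z)\prod_{k\geq0}\prod_{h\geq2}\xi(ks+h)^{M_p(k,h)}.
  \end{equation}
  Here $M_p(k,h)=\max_{w\in\fW}(N_w(k,h-1)-N_w(k,h))$, and $N_w(k,h)$
  is the number of $\alpha\in w^{-1}\Phi_-$ with $k_\alpha=k$ and
  $\Ht\alpha^\vee=h$.
\end{definition}

This is the function $\xi^{G/P}_{\mathbb{Q};o}(s;0)$ of \cite{Kom}.
It is proved there that $\iota:w\mapsto w_0ww_p$ is an involution of
$\fW$, that
\begin{equation}
  \label{eq:fe}
  T_{\iota w}(z)=\varphi(z)T_w(-z),\qquad
  \varphi(z)=\prod_{k_\alpha>0}\frac{\xi(x_\alpha)}{\xi(x_\alpha+1)},
\end{equation}
and that $\xi^{G/P}(-c_p-s)=\xi^{G/P}(s)$.

We now state the main results. Zeros and poles are always counted with
multiplicity.

\begin{theorem}[Uniform Riemann Hypothesis]
  \label{thm:uniform}
  There is an absolute constant $t_0$ such that, for every pair
  $(G,P)$, all zeros of $\xi^{G/P}(s)$ with $\abs{\Im s}\geq t_0$ are
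  simple and lie on the central line.
\end{theorem}

\begin{theorem}[Number of Exceptional Zeros]
  \label{thm:count}
  There is an absolute constant $r_0$ such that the following holds
  for every pair $(G,P)$ with $r\geq r_0$. On the central line,
  $\xi^{G/P}$ has no pole and all its zeros are simple. Moreover
  \begin{equation}
    \sharp\{\text{zeros of $\xi^{G/P}$ off the central line}\}
    =\sharp\{\text{poles of $\xi^{G/P}$}\}-2 .
  \end{equation}
\end{theorem}

The count can be expressed through the root system. Let
$\mathfrak{g}$ be the complex simple Lie algebra whose roots are the
coroots $\alpha^\vee$, with root vectors $X_\alpha$. For $k\geq1$ let
$V_k$ be the span of the $X_\alpha$ with $k_\alpha=k$. The elements
$e=\sum_{\beta\in\Delta_p}X_\beta$ and $2\rho_p$ belong to a principal
$\mathfrak{sl}_2$ of the Levi subalgebra, and this acts on $V_k$. Let
$\cS$ be the multiset which has one pair $(k,v)$ for each irreducible
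summand of $V_k$ of dimension $2v+1$, and put $\nu=\sharp\cS$. For the
parabolic subgroup of type $(a,b)$ in $\mathrm{SL}(a+b)$ we have
$\nu=\min(a,b)$.

\begin{cor}
  \label{cor:nu}
  For $r\geq r_0$, the function
  $\xi^{G/P}(s)\prod_{(k,v)\in\cS}\bigl((v+1)^2-k^2z^2\bigr)$ is
  entire and has exactly $2(\nu-1)$ zeros off the central line. In
  particular $\xi^{G/P}$ has at most $2(\nu-1)$ such zeros.
\end{cor}

Our last theorem concerns the zeros on the line. Put
$\Lambda(t)=\sum_{(k,v)\in\cS}\frac k2\log\frac{kt}{2\pi}$.

\begin{theorem}[Gaps]
  \label{thm:gaps}
  Fix any pair $(G,P)$, and let $\gamma_1<\gamma_2<\cdots$ be the
  ordinates above $t_0$ of the zeros of $\xi^{G/P}$. Then
  $\gamma_{j+1}-\gamma_j\sim\pi/\Lambda(\gamma_j)$, and the numbers
  $\pi/(\gamma_{j+1}-\gamma_j)-\Lambda(\gamma_j)$ have a limiting
  distribution. It is the law of
  \begin{equation}
    \label{eq:law}
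    -\sum_{(k,v)\in\cS}k\,\Re\sum_{\ell\text{ prime}}
    \frac{\chi_\ell^k\log\ell}{\ell^{\,v+1}-\chi_\ell^k},
  \end{equation}
  where the $\chi_\ell$ are independent and uniform on the unit circle.
\end{theorem}

\begin{remark}
  For $\mathrm{SL}(2)$, Theorem \ref{thm:gaps} is in substance due to
  Suzuki \cite{Suz15}, who predicted the corresponding result for
  $\mathrm{SL}(3)$. Weng \cite{Weng18} conjectured that the second
  order statistics of the zeros are related to the Gaussian unitary
  ensemble. The law \eqref{eq:law} comes instead from the Euler
  product, and it has compact support when all $v$ are positive.
\end{remark}

\section{Example}
\label{sec:example}

Take $G=\mathrm{SL}(n)$ with $n$ large and $p=2$, so that $c_p=n$.
Here $V_1=\mathbb{C}^2\otimes\mathbb{C}^{n-2}$ and $\nu=2$, and
$\xi^{G/P}(s)$ is a constant multiple of
$\xi(s+n)\xi(s+n-1)\,\omega(z)$.

The system $\Delta_p$ has a large component of type $A_{n-3}$ and a
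small one, $\{\alpha_1\}$. If $w$ makes a root of the large component
negative, then $L_w$ is extremely small, because $\xi(h)$ grows like
$\Gamma(h/2)$. Only five elements of $\fW$ remain. Two of them lie in
$W_p$, and their terms add up to
\begin{equation}
  A(z)=\frac1s-\frac1{2\xi(2)(s+1)}=\frac1s-\frac3{\pi(s+1)} .
\end{equation}
Their images under $\iota$ give $\varphi(z)A(-z)$. The fifth term is
\begin{equation}
  -\frac{1}{\xi(2)\,s(s+n)}\,\frac{\xi(s+2)}{\xi(s+n)} .
\end{equation}
On the central line we have $\abs s\geq n/2$, even at the real axis,
so this term is much smaller than $A$. The function $\varphi$ has
modulus one on the line and is small to the right of it.

Thus $\omega$ is close to $A$ in the right half-plane. The rational
function $A$ has two poles and one zero, and all three lie in that
half-plane. This is the origin of the count in Theorem
\ref{thm:count}. By Corollary \ref{cor:nu}, the estimate
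\eqref{eq:approx} below and Rouch\'e's theorem, $\xi^{G/P}$ has
exactly two zeros off the central line when $n$ is large. They are
real, and the right one tends to $-\pi/(\pi-3)=-22.18\ldots$ as
$n\to\infty$.

In general both components may be large, and the smaller terms may
have poles on the central line. The next two sections deal with this.

\section{Preliminaries}
\label{sec:preliminaries}

We begin with the results which we quote. For a root system $\Phi$ put
\begin{equation}
  \mu(\Phi)=\sum_{\substack{w\in W\\ w\Delta\subset\Delta\cup\Phi_-}}
  \ \prod_{\alpha\in\Phi_w}g(\Ht\alpha^\vee)
  \prod_{\alpha\in(w^{-1}\Delta)\setminus\Delta}\frac1{\Ht\alpha^\vee-1}.
\end{equation}
This is the iterated residue at $\lambda=\rho$ of Weng's period
$\omega^G_{\mathbb{Q}}(\lambda)$. It is multiplicative over irreducible
components, and $\mu(\emptyset)=1$. The volume formula of
\cite{Weng18} identifies it with a positive multiple of the volume of
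the moduli space of semistable principal lattices. We use only the
consequence
\begin{equation}
  \label{eq:volume}
  \mu(\Phi)>0 .
\end{equation}

Let $E(z)$ be the spherical Eisenstein series induced from the
characters of $P$, with unitary axis $\Re z=0$. By a theorem of
Langlands it is holomorphic on this axis \cite[VI.2.1]{MW}. Hegde
\cite{Heg} proved that $E(z)\prod_{(k,v)\in\cS}(kz-v-1)$ is
holomorphic in $\Re z\geq0$. His theorem is used for Corollary
\ref{cor:nu}, but not for our three theorems.

\begin{lemma}
  \label{lm:holo}
  The function $\omega$ is holomorphic on $\Re z=0$, and
  $\omega(z)\prod_{(k,v)\in\cS}(kz-v-1)$ is holomorphic in $\Re z\geq0$.
\end{lemma}
\begin{proof}
  For a sufficiently regular truncation parameter $T$, the integral of
  the truncated Borel Eisenstein series is a constant multiple of
  Weng's period $\omega^G_{\mathbb{Q}}(\lambda;T)$ \cite{JLR}. The
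  iterated residue of that series along
  $\langle\lambda-\rho,\beta^\vee\rangle=0$, $\beta\in\Delta_p$, is a
  constant multiple of $E(z)$. Hence, by \cite[Proposition 2.2]{Kom},
  \begin{equation*}
    \sum_{w\in\fW}e^{\langle w(\rho+s\lambda_p)-\rho,T\rangle}T_w(z)
  \end{equation*}
  is a constant multiple of the integral of the truncation of $E(z)$.
  Its order of pole at any point is therefore at most that of $E$.
  Each of its Laurent coefficients is analytic in $T$, so the same
  bound holds at $T=0$.
\end{proof}

For $w\in\fW$ put $K_w=\{\beta\in\Delta_p\mid w\beta\in\Phi_-\}$. We
call $w$ \emph{mixed} if $w\notin W_p\cup w_0W_p$. A \emph{string} is
a set $[u,v]=\{u,u+1,\ldots,v\}\subset\frac12\mathbb{Z}$ with
$\abs u\leq v$. It is \emph{full} if $u=-v$ and \emph{partial}
otherwise. The next lemma takes the place of the analysis of chains of
roots in \cite{KKS}.

\begin{lemma}
  \label{lm:strings}
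  Let $w\in\fW$.
  \begin{enumerate}
  \item $\Phi_w\cap\Phi_p$ consists of the positive roots of $\Phi_p$
    whose support meets $K_w$.
  \item For each $k\geq1$, the multiset
    $\{m_\alpha\mid\alpha\in\Phi_w,\ k_\alpha=k\}$ is a union of
    strings $[u,v]$, and the pairs $(k,v)$ form a submultiset of
    $\cS$. Consequently
    \begin{equation}
      \label{eq:H}
      H_w(z)=\prod_{\text{strings}}\frac{\xi(kz+u)}{\xi(kz+v+1)} .
    \end{equation}
  \item We have $(1,c_p/2-1)\in\cS$ and $c_p\geq r+1$. If $w$ is
    mixed, then it has a partial string with $k=1$ and $v=c_p/2-1$.
  \item Put $d(z)=\prod_{(k,v)\in\cS}\xi(kz+v+1)$. Then
    $\varphi(z)=d(-z)/d(z)$, and $\xi^{G/P}(s)$ is a positive constant
    times $d(z)\omega(z)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $w\alpha\in\Phi_-$, that $\beta\in\Delta_p$, and that
  $\alpha^\vee+\beta^\vee$ is a coroot. Since $w\beta^\vee$ is simple
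  or negative, $w(\alpha^\vee+\beta^\vee)$ has height at most zero,
  and so it is negative. Any positive coroot of $\Phi_p$ is reached
  from any simple coroot in its support by adding simple coroots one
  at a time. This gives (1). It also shows that the span $U_k$ of the
  $X_\alpha\in V_k$ with $\alpha\in\Phi_w$ is stable under every
  $X_\beta$, $\beta\in\Delta_p$.

  Choose a Jordan basis for $e$ on $U_k$ consisting of eigenvectors of
  $\rho_p$. Consider a chain which starts with a vector $y$ of weight
  $u$ and ends in weight $v$. Its last vector is a highest weight
  vector, so it lies in the isotypic part of $V_k$ of type $2v+1$.
  Then $y$ has a nonzero component in this part, and $\abs u\leq v$.
  The last vectors of the chains are linearly independent. This proves
  (2).

  The space $V_1$ is irreducible under the Levi subalgebra. Its lowest
  vector is $X_{\alpha_p}$, of weight $1-c_p/2$. So its highest vector
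  has weight $c_p/2-1$ and height $c_p-1$. This height is at least
  $r$, because the sum of all simple coroots is a coroot. As $V_1$
  generates $\bigoplus_kV_k$, we have $w\in W_p$ if $U_1=0$, and
  $w\in w_0W_p$ if $U_1=V_1$. Otherwise $U_1$ contains the highest
  vector and not the lowest. This proves (3).

  For $k\geq1$ write $ks+h=kz+v+1$. By (2), $N_w(k,h-1)-N_w(k,h)$ is at
  most the multiplicity of $(k,v)$ in $\cS$. Equality holds for $w_0$
  if $v\geq0$, and for $\Id$ if $v<0$. Also $\varphi=H_{w_0}$ and
  $\xi(kz-v)=\xi(-kz+v+1)$. This proves (4).
\end{proof}

\begin{lemma}
  \label{lm:xi}
  There is an absolute $\kappa>0$ with the following properties. Let
  $[u,v]$ be a string, $\Re y\geq0$, $0<\delta\leq1$ and
  $\dist(y+u,\{0,1\})\geq\delta$. Put $Q=\abs{\xi(y+u)/\xi(y+v+1)}$ and
  $\tau=\min(u+v+2\Re y,\ v-u+1)$.
  \begin{enumerate}
  \item $Q\ll\delta^{-1}(2+v)^{-\kappa\tau}$, with an absolute
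    constant. If $\Re y\geq1$, then $2+v$ may be replaced by
    $2+v+\abs y$.
  \item If the string is full and $v$ is large in terms of $\delta$,
    then $Q\leq(2+v)^{-\kappa\min(\Re y,1)}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $t=\Im y$, and let $F(\sigma)$ be the modulus of $x(x-1)\xi(x)$
  at $x=\frac12+\sigma+it$. This is an even function of $\sigma$. Put
  $\sigma_1=\abs{\Re y+u-\frac12}$ and $\sigma_2=\Re y+v+\frac12$.
  Then $\sigma_2-\sigma_1=\tau$, $\sigma_1+\sigma_2\geq1$, and
  \begin{equation}
    \label{eq:Q}
    Q=R\,\frac{F(\sigma_1)}{F(\sigma_2)},\qquad
    R=\Bigl\lvert\frac{(y+v+1)(y+v)}{(y+u)(y+u-1)}\Bigr\rvert
    \ll\delta^{-1}(1+\tau)^2 .
  \end{equation}

  As in \cite{LS06}, pair the zeros $\frac12\pm\beta+i\gamma$ in the
  Hadamard product. A pair contributes to $F(\sigma)^2$ the factor
  $(\sigma^2+\beta^2+(t-\gamma)^2)^2-4\sigma^2\beta^2$. Since
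  $\abs\beta\leq\frac12$, we obtain $F(\sigma)\leq F(\sigma')$ whenever
  $0\leq\sigma\leq\sigma'$ and $\sigma^2+\sigma'^2\geq\frac12$. In
  particular $F(\sigma_1)\leq F(\sigma_2)$, which gives (1) when
  $\sigma_2<\frac32$.

  For $\sigma\geq\frac34$ we have $F'/F\gg\log(2+\sigma+\abs t)$.
  Indeed $F'/F$ is positive by the Hadamard product, and Stirling's
  formula gives the bound outside a compact set. If
  $\sigma_2\geq\frac32$, we integrate from $\max(\sigma_1,\sigma_2/2)$
  to $\sigma_2$, an interval of length at least $\tau/2$. This gives
  \begin{equation}
    \label{eq:F}
    F(\sigma_1)/F(\sigma_2)\leq(2+v+\abs y)^{-2\kappa\tau}
  \end{equation}
  for a suitable $\kappa$, and (1) follows from \eqref{eq:Q}.

  In (2), if $\Re y\geq1$ then $\tau\geq2$ and we apply (1). If
  $\Re y\leq1$ then $\tau=2\Re y$ and $R\leq\exp(8\Re y/v)$, and we
  apply \eqref{eq:F}.
\end{proof}

Until the end of Section \ref{sec:proof} we assume $r\geq10$, so that
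$\mathfrak{g}$ is classical and $c_p\leq2r$. Let
$\Delta_1,\Delta_2,\Delta_3$ denote the components of $\Delta_p$,
possibly empty, with ranks $r_1\geq r_2\geq r_3$. We have $r_3=0$
unless $r_2=r_3=1$. We say that $w$ \emph{cuts} $\Delta_i$ if $K_w$
meets $\Delta_i$. This property is preserved by $\iota$, since
$K_{\iota w}=-w_pK_w$. Put
\begin{equation}
  q=r-r_1,\qquad j_i=\sharp(K_w\cap\Delta_i),\qquad
  E_w=j_1r_1+j_2r_2+j_3r_3 .
\end{equation}
The only elements with $K_w=\emptyset$ are $\Id$ and $\iota(\Id)$. For
all others, $q\leq1+2E_w$.

We recall the modules $V_k$. If $\mathfrak{g}=\mathfrak{sl}_{a+b}$, then
$V_1=\mathbb{C}^a\otimes\mathbb{C}^b$ and $V_2=0$. Otherwise the Levi
subalgebra is $\mathfrak{gl}_a\times\mathfrak{so}_b$ with $b\neq2$, or
$\mathfrak{gl}_a\times\mathfrak{sp}_b$. For $b>0$ we have
$V_1=\mathbb{C}^a\otimes\mathbb{C}^b$, and $V_2$ is
$\wedge^2\mathbb{C}^a$ or $\mathrm{Sym}^2\mathbb{C}^a$ respectively.
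For $b=0$ the latter space is $V_1$, and $V_2=0$. We distinguish two
cases.
\begin{enumerate}
\item[(I)] $\Delta_1$ is of type $A$. Then it has no trivial summand in
  $V_1\oplus V_2$, and $V_2$ is zero or irreducible under it.
\item[(II)] $\Delta_1$ belongs to $\mathfrak{so}_b$ or
  $\mathfrak{sp}_b$. Then $q=a$.
\end{enumerate}
For $b>0$ we write $V_1=V'\otimes V''$, where $V'$ is the factor on
which $\Delta_1$ acts. Then $\dim V''\leq2q$. If $w$ does not cut
$\Delta_1$, then $U_k$ is also stable under $X_{-\beta}$ for
$\beta\in\Delta_1$, so that $U_1=V'\otimes U''$ with $U''\subset V''$.

\begin{lemma}
  \label{lm:classical}
  \begin{enumerate}
  \item Each pair occurs in $\cS$ at most twice, and at most one member
    of $\cS$ has $v=0$. We have $\nu\leq5r$, and $\nu\leq5q$ in case
    {\rm(II)}.
  \item If $K_w\neq\emptyset$, then $w$ has $O(E_w)$ partial strings.
  \item Suppose that $w$ does not cut $\Delta_1$. Then some
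    $\alpha\in(w^{-1}\Delta)\setminus\Delta_1$ is not orthogonal to
    $\Delta_1$. Every such $\alpha$ has $k_\alpha\neq0$ and
    \begin{equation}
      \label{eq:factor}
      x_\alpha-1=k_\alpha z-\abs{k_\alpha}c_p/2+h,\qquad0\leq h<3q .
    \end{equation}
    In case {\rm(I)}, \eqref{eq:factor} holds for every
    $\alpha\in w^{-1}\Delta$ with $k_\alpha\neq0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $S(n)$ be the irreducible $\mathfrak{sl}_2$-module of
  dimension $n$. Then $\mathbb{C}^a=S(a)$, and $\mathbb{C}^b=S(b)$
  except in the even orthogonal case, where
  $\mathbb{C}^b=S(b-1)\oplus S(1)$. Further
  \begin{equation*}
    \wedge^2S(a)=S(2a-3)\oplus S(2a-7)\oplus\cdots,\qquad
    \mathrm{Sym}^2S(a)=S(2a-1)\oplus S(2a-5)\oplus\cdots .
  \end{equation*}
  The Clebsch--Gordan rule gives the bound on multiplicities. It also
  shows that $\mathbb{C}^a\otimes\mathbb{C}^b$ has at most $4q$
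  summands, of which at most one is trivial. The exterior or symmetric
  square has at most $a$ summands. In the orthogonal case a trivial
  summand of the tensor product requires $a$ odd, and one of the
  square requires $a$ even. In the symplectic case the parities are
  reversed.

  (2) If $w$ cuts $\Delta_1$, then $\nu\ll r_1\leq E_w$. Otherwise
  $b>0$, and $U_1$ has at most $4q$ strings. In case (I) the space
  $U_2$ is $0$ or $V_2$ and has no partial string. In case (II) it has
  at most $q$ strings.

  (3) The connected diagram $w^{-1}\Delta$ contains $\Delta_1$
  properly, so $\alpha$ exists. A root of $\Phi_p$ is orthogonal to
  $\Delta_1$ or lies in its span, so $k_\alpha\neq0$. Put
  $\alpha'=\alpha$ if $k_\alpha>0$, and $\alpha'=-w_p\alpha$ otherwise.
  Then $k_{\alpha'}=\abs{k_\alpha}$ and $m_{\alpha'}=m_\alpha$, so
  \eqref{eq:factor} holds with $h=\Ht\alpha'^\vee-1$. A difference of
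  two simple coroots is not a coroot. Hence $X_{\alpha'}$ is a lowest
  weight vector of a nontrivial module for $\Delta_1$. In
  $V'\otimes V''$ such a vector has height at most $\dim V''\leq2q$.
  The lowest vector of the exterior or symmetric square has height at
  most $2q+1$. The last assertion holds because there is no trivial
  summand in case (I).
\end{proof}

The following lemma says that the constants $L_w$ outweigh any loss
which is exponential in $E_w$.

\begin{lemma}
  \label{lm:levi}
  For each $C\geq1$ and each nonempty $\Delta_i$,
  \begin{equation}
    \sum_{w\in\fW}C^{E_w}L_w\ll_C1,\qquad
    \sum_{w\text{ cuts }\Delta_i}C^{E_w}L_w\ll_Cr_i^{-r_i/50} .
  \end{equation}
\end{lemma}
\begin{proof}
  Consider a component of rank $n$ which contains $j\geq1$ elements of
  $K_w$. Let $N$ be the number of its positive coroots whose support
  meets $K_w$. Summing the simple coroots along the path from an
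  element of $K_w$ to any vertex, we see that $N\geq jn/2$. The coroots
  of height at most $n^{1/4}$ with a given vertex in their support lie
  in a classical subsystem of rank at most $3n^{1/4}$. So at most
  $9j\sqrt n$ of our $N$ coroots have height at most $n^{1/4}$, and
  this is at most $N/2$ when $n$ is large. Since $g(h)\ll h^{-1/2}$,
  Lemma \ref{lm:strings} (1) shows that the component contributes to
  $L_w$ at most
  \begin{equation*}
    O(n^{-1/16})^N\leq n^{-N/20}\leq n^{-jn/40}
  \end{equation*}
  when $n$ is large. Components of bounded rank contribute $O(1)$.
  Thus $L_w\ll\prod_ir_i^{-j_ir_i/40}$.

  Next we count the $w$ with given $(j_1,j_2,j_3)$. There are at most
  $2^{E_w}$ choices of $K_w$. Put $J=\Delta_p\setminus K_w$ and
  $j=\sharp K_w$. The fundamental system $w^{-1}\Delta$ contains $J$.
  So it is determined by the face of its Weyl chamber in $J^\perp$,
  which is a chamber of the arrangement cut out on $J^\perp$ by the
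  roots. On $J^\perp$ the standard coordinates give at most $j+2$
  distinct nonzero linear forms up to sign. Hence there are at most
  $(j+2)^2$ hyperplanes and at most $2^{(j+2)^2}$ chambers. As
  $j^2\leq3E_w$, the number of $w$ is $2^{O(1+E_w)}$.

  It remains to observe that
  $\sum_{j=1}^n(C'n^{-1/40})^{jn}\ll_{C'}n^{-n/50}$ for every $C'\geq1$.
\end{proof}

\section{Proof of the formula for the number of exceptional zeros}
\label{sec:proof}

Let $0<\delta\leq1/40$, to be fixed in Proposition \ref{prop:B}, and put
\begin{equation}
  \Omega=\{z\mid\Re z\geq0,\ \dist(z,\tfrac14\mathbb{Z})\geq\delta\},\qquad
  D=\{z\mid\Re z\geq0,\ \abs z\leq\delta\}.
\end{equation}
In this section $C$ and the implied constants may depend on $\delta$,
but not on $(G,P)$. The positive exponents $\kappa,\kappa_1,\kappa_2$
are absolute. We assume that $r$ is large.

\begin{lemma}
  \label{lm:terms}
  Let $z\in\Omega$. Then $\varphi(z)\ll1$, and
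  $\varphi(z)\ll r^{-\kappa/8}$ if $\Re z\geq1/8$. If
  $K_w\neq\emptyset$, then
  \begin{equation}
    \label{eq:term}
    \abs{T_w(z)}\leq\frac{C^{E_w}L_w}{1+\abs s} ,
  \end{equation}
  and for mixed $w$ the right side may be multiplied by $r^{-\kappa}$.
\end{lemma}
\begin{proof}
  Apply Lemma \ref{lm:xi} to the factors of \eqref{eq:H}. All but
  $O(1)$ of the full strings contribute at most $1$, by part (2) of
  that lemma and Lemma \ref{lm:classical} (1). Every other string
  contributes $O(1)$. So $\varphi\ll1$, and $\abs{H_w}\leq C^{E_w}$ by
  Lemma \ref{lm:classical} (2). The string with $v=c_p/2-1$ supplies
  the factor $r^{-\kappa/8}$ for $\varphi$. It also supplies the factor
  $r^{-\kappa}$ for mixed $w$, because $\tau\geq1$ for a partial string.

  The product $f_w$ has $\sharp K_w+1$ factors, and each is at most
  $\delta^{-1}$. We claim that one of them satisfies
  $\abs{x_\alpha-1}\geq\abs s-O(E_w)$. If $w$ cuts $\Delta_1$, any
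  $\alpha$ with $k_\alpha\neq0$ will do, as heights are $O(r)$.
  Otherwise we use \eqref{eq:factor} and $\abs{z+c_p/2}\geq\abs s$. This
  factor is $O(E_w/(1+\abs s))$, and \eqref{eq:term} follows.
\end{proof}

Now we choose the main term. If $q\geq r/20$, put $\fA=\{\Id\}$. If
$q<r/20$, let $\fA$ be the set of $w\in\fW\cap W_p$ which do not cut
$\Delta_1$. Define
\begin{equation}
  A=\sum_{w\in\fA}T_w,\qquad B=\sum_{w\in\fW\setminus(\fA\cup\iota\fA)}T_w .
\end{equation}
By \eqref{eq:fe},
\begin{equation}
  \label{eq:split}
  \omega(z)=A(z)+B(z)+\varphi(z)A(-z),\qquad B(z)=\varphi(z)B(-z).
\end{equation}

\begin{lemma}
  \label{lm:A}
  There is a positive number $\mu\asymp1$ such that, for all $z$,
  \begin{equation}
    \label{eq:A}
    sA(z)=\mu+O\bigl(\dist(s,[-c_p/4,0])^{-1}\bigr).
  \end{equation}
  Moreover $sA(-z)\ll1$ for $\Re z\geq0$.
\end{lemma}
\begin{proof}
  If $\fA=\{\Id\}$ then $A=1/s$. Let $q<r/20$. For $w\in\fA$ we have
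  $H_w=1$, and the only nonconstant factor of $f_w$ comes from
  $w^{-1}\alpha_p$. By \eqref{eq:factor},
  \begin{equation}
    \label{eq:partial}
    A=\sum_{0\leq h<3q}\frac{a_h}{s+h},\qquad
    sA=\mu-\sum_h\frac{ha_h}{s+h},\qquad\mu=\sum_ha_h ,
  \end{equation}
  and $3q<c_p/4$. The constant factors of $f_w$ have modulus at most
  one. We have $h=0$ for $w=\Id$, and $h\ll E_w$ for the other $w$. So
  Lemma \ref{lm:levi} gives $\sum_h(1+h)\abs{a_h}\ll1$, which implies
  both estimates.

  By its definition, $\mu$ is $\mu(\Phi')$ for the root system $\Phi'$
  with fundamental system $\Delta_2\cup\Delta_3$. By Lemma
  \ref{lm:levi} it tends to $1$ as $r_2\to\infty$. For bounded $r_2$ it
  takes finitely many values, and they are positive by
  \eqref{eq:volume}.
\end{proof}

Single terms of $B$ may have poles at $z=0$. The point of the next
proposition is that the bound for their sum persists there.

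\begin{prop}
  \label{prop:B}
  If $\delta$ is a sufficiently small absolute constant, then $B$ is
  holomorphic on $\Omega\cup D$ and satisfies
  $B(z)\ll r^{-\kappa_2}/(1+\abs s)$ there.
\end{prop}
\begin{proof}
  If $q\geq r/20$, each term of $B$ cuts a component of rank $\gg r$. If
  $q<r/20$, each term either cuts $\Delta_1$ or is mixed. So the bound
  on $\Omega$ follows from Lemmas \ref{lm:levi} and \ref{lm:terms}.

  In the disc $\abs z\leq\delta$, the functions $A(\pm z)$ and $\varphi$
  are holomorphic, and each $T_w$ is holomorphic except possibly at $0$.
  By \eqref{eq:split} and Lemma \ref{lm:holo}, $B$ is holomorphic in
  this disc. We shall write $B=B_0+B_1$ as a sum over two
  $\iota$-stable sets, in such a way that
  \begin{enumerate}
  \item[(a)] $B_0\ll r^{-\kappa_1\nu}/(1+\abs s)$ on $\Omega$;
  \item[(b)] $B_1$ is holomorphic at $0$, and
    $B_1\ll r^{-\kappa}/(1+\abs s)$ on $D$.
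  \end{enumerate}
  If $q\geq r/20$ we put all terms into $B_0$. If $q<r/20$ we put there
  the terms which cut $\Delta_1$. These satisfy (a) by Lemma
  \ref{lm:levi}, since $\nu\leq5r$.

  It remains to place the mixed $w$ which do not cut $\Delta_1$, when
  $q<r/20$. For these $U_1=V'\otimes U''$, where $U''$ is a nonzero
  proper subspace of $V''$. Its weights form strings $[u',v']$ with
  $v'<q$, as in Lemma \ref{lm:strings}. Let $[-v_0,v_0]$ be the longest
  string of $V'$. The sums of a weight in $[-v_0,v_0]$ and a weight in
  $[u',v']$ form the strings
  \begin{equation}
    \label{eq:cg}
    [u'+i-v_0,\ v'-i+v_0],\qquad0\leq i\leq v'-u' ,
  \end{equation}
  and we may use these in \eqref{eq:H}.

  In case (I) we put the remaining terms into $B_1$. Here $V'$ has only
  one string, and $v_0=r_1/2$. The strings \eqref{eq:cg} begin below
  $-r/3$, so Lemma \ref{lm:xi} applies to them throughout $D$. The one
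  which ends at $c_p/2-1$ is partial. The strings of $U_2$ are full,
  and their product is holomorphic and $O(1)$ on $D$. All nonconstant
  factors of $f_w$ are $O(1/r)$ on $D$, by \eqref{eq:factor}. Thus
  $T_w$ is holomorphic at $0$, and the bound of Lemma \ref{lm:terms}
  for mixed $w$ holds on $D$. This gives (b).

  In case (II) we put the remaining terms into $B_0$. Here $U''$ is
  spanned by the $l$ highest weight vectors of $\mathbb{C}^q$, where
  $0<l<q$, and $v_0\geq r_1-1$. Hence \eqref{eq:cg} gives $l$ strings
  with $u+v=q-l$, $v+2\geq r/2$ and $\tau\geq q-l$. As
  $l(q-l)\geq q/2$, Lemma \ref{lm:xi} improves \eqref{eq:term} by the
  factor $(r/2)^{-\kappa q/2}$. Since $\nu\leq5q$, we obtain (a).

  Finally we bound $B_0$ in the disc $\abs z\leq\delta$, where it is
  holomorphic because $B$ and $B_1$ are. We have
  $(\xi'/\xi)(v+1+y)\ll\log(v+2)$ for $v\geq\frac12$ and
  $\abs y\leq\frac14$. The factor of $\varphi$ with $v=0$, if there is
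  one, is bounded. Hence
  \begin{equation}
    \varphi(z)=d(-z)/d(z)\ll r^{C_1\delta\nu}\qquad(\abs z\leq\delta),
  \end{equation}
  with an absolute $C_1$. Take $\delta\leq\kappa_1/(2C_1)$. On the
  right half of the circle $\abs z=\delta$ we use (a). On the left half
  we use (a) together with $B_0(z)=\varphi(z)B_0(-z)$. As
  $\abs s\asymp r$ in the disc, the maximum principle gives
  $B_0\ll r^{-\kappa_1\nu/2}/(1+\abs s)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
  Below, $o(1)$ refers to $r\to\infty$ and is uniform in $P$ and $z$.
  Put
  \begin{equation}
    \label{eq:Theta}
    \varepsilon=A+\frac B2,\qquad
    \Theta(z)=\frac{\varphi(z)\varepsilon(-z)}{\varepsilon(z)}
    =\frac{\varphi(z)A(-z)+B(z)/2}{\varepsilon(z)} ,
  \end{equation}
  so that $\omega=\varepsilon\,(1+\Theta)$ by \eqref{eq:split}.

  First consider the strip $0\leq\Re z\leq1/8$, which lies in
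  $\Omega\cup D$. There $s\varepsilon=\mu+o(1)$, by Lemma \ref{lm:A} and
  Proposition \ref{prop:B}. So $\varepsilon$ has no zero, and $\Theta$
  is holomorphic and bounded. On $\Re z=0$ we have $\abs\varphi=1$ and
  $\varepsilon(-z)=\overline{\varepsilon(z)}$, so $\abs\Theta=1$. On
  $\Re z=1/8$ we have $\Theta=o(1)$ by Lemma \ref{lm:terms}. The three
  lines theorem gives
  \begin{equation}
    \abs{\Theta(z)}\leq e^{-\Re z}\qquad(0\leq\Re z\leq1/8).
  \end{equation}
  Hence $\omega$ has no zero or pole in $0<\Re z\leq1/8$. Also
  $\Theta'\neq0$ on $\Re z=0$, so the zeros of $\omega$ on this line are
  simple.

  Next, for $z\in\Omega$ with $\Re z\geq1/8$, the same three results
  give
  \begin{equation}
    \label{eq:approx}
    s\,\omega(z)=sA(z)+o(1).
  \end{equation}
  Let $Y$ be any integer which is large in terms of $r$. The boundary of
  the rectangle $1/8\leq\Re z\leq Y+1/8$, $\abs{\Im z}\leq Y$ lies in
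  $\Omega$, and $\abs{s\omega-\mu}<\mu$ on it, by \eqref{eq:A}. By the
  argument principle, $s\omega$ has equally many zeros and poles in the
  rectangle. By \eqref{eq:H}, $\omega$ has only finitely many poles in
  $\Re z>0$. The point $s=0$ lies in the rectangle. Therefore, in
  $\Re z>0$, the number of zeros of $\omega$ is the number of its poles
  minus one.

  It remains to multiply by $d(z)$. This function has no zero in
  $\Re z\geq0$. Its only possible pole there is $z=0$, which is simple
  by Lemma \ref{lm:classical} (1). If this pole is present, then
  $\varphi(0)=-1$ and so $\Theta(0)=-1$. It is then cancelled by a simple
  zero of $\omega$. The theorem now follows from Lemma
  \ref{lm:strings} (4) and the functional equation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nu}]
  The product is even in $z$. It is holomorphic in $\Re z\geq0$ by
  Lemma \ref{lm:holo} and Theorem \ref{thm:count}. The polynomial has
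  $2\nu$ zeros, and none is on the central line. So the product has
  $2\nu-2$ zeros off the line.
\end{proof}

\begin{remark}
  The proof also locates the exceptional zeros when both $r_1$ and $r_2$
  are large in terms of $\delta$. Then $sA$ is close to $1$ on $\Omega$,
  by \eqref{eq:partial} and Lemma \ref{lm:levi}. By \eqref{eq:approx},
  each pole $s\neq0$ of order $j$ to the right of the central line has
  exactly $j$ zeros within distance $\delta$, and there are no other
  zeros on that side.
\end{remark}

\section{Proof of the uniform Riemann hypothesis and of the law of the gaps}
\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
  Let $r\geq r_0$, with $r_0$ sufficiently large. By \eqref{eq:A} and
  \eqref{eq:approx}, we have $\abs{s\omega-\mu}<\mu$ when $\Re z\geq1/8$
  and $\abs{\Im z}$ exceeds an absolute constant. The strip
  $0\leq\Re z\leq1/8$ was treated above. This proves the theorem for
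  $r\geq r_0$.

  Finitely many pairs remain, and for these the assertion is contained
  in \cite{KKS}. We give a short proof for any fixed pair, because it
  is needed again below. From now on, constants may depend on $(G,P)$.
  Define $A$, $B$, $\varepsilon$ and $\Theta$ as before, but with
  $\fA=\fW\cap W_p$. Then $A=\mu(\Phi_p)/z+O(\abs z^{-2})$ as
  $z\to\infty$. If $w^{-1}\Delta$ has only one root outside $\Phi_p$,
  then $w$ gives the same sign to all roots with $k_\alpha>0$. Thus
  $f_w\ll\abs z^{-2}$ for mixed $w$. By Lemma \ref{lm:xi}, all $H_w$ are
  bounded in $\Re z\geq0$, $\Im z\geq1$. Using \eqref{eq:volume}, we
  find $t_1$ such that $\varepsilon\neq0$ and
  \begin{equation}
    \label{eq:fixed}
    \Theta(z)=-\varphi(z)+O(\abs z^{-1})\qquad(\Re z\geq0,\ \Im z\geq t_1).
  \end{equation}
  By Lemma \ref{lm:xi} (1), we may also assume that
  $\abs\Theta\leq e^{-2}$ for $\Re z\geq1$, $\Im z\geq t_1$.

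  Write $z=\sigma+it$. If $C$ is large, the inequality
  \begin{equation}
    \log\abs{\Theta(z)}\leq-\sigma+C\sin(\pi\sigma)\,e^{-\pi(t-t_1)}
  \end{equation}
  holds on the boundary of the half-strip $0\leq\sigma\leq1$,
  $t\geq t_1$. The right side is harmonic and $\Theta$ is bounded, so it
  holds inside. For large $t$ we obtain $\log\abs\Theta\leq-\sigma/2$.
  Thus the zeros of large height are on the line, and they are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
  By the last inequality and the Cauchy--Riemann equations,
  $\arg\Theta(it)$ is strictly decreasing for large $t$. Let
  $\vartheta(t)$ be a continuous branch of $\arg d(it)$. Then
  $\varphi(it)=e^{-2i\vartheta(t)}$, and the zeros are the points where
  $\Theta=-1$. So \eqref{eq:fixed} gives
  \begin{equation}
    \vartheta(\gamma_{j+1})-\vartheta(\gamma_j)=\pi+O(1/\gamma_j).
  \end{equation}
  By Stirling's formula,
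  \begin{equation}
    \vartheta'(t)=\Lambda(t)+R(t)+O(1/t),\qquad
    R(t)=\sum_{(k,v)\in\cS}k\,\Re\frac{\zeta'}{\zeta}(v+1+ikt).
  \end{equation}
  We have $R(t)=o(\log t)$ by \cite[Theorem 5.17]{Tit}. Hence
  $\gamma_{j+1}-\gamma_j\sim\pi/\Lambda(\gamma_j)$, and
  \begin{equation}
    \label{eq:mean}
    \frac{\pi}{\gamma_{j+1}-\gamma_j}-\Lambda(\gamma_j)
    =\frac1{\gamma_{j+1}-\gamma_j}\int_{\gamma_j}^{\gamma_{j+1}}R(t)\,dt+o(1).
  \end{equation}

  Let $R_N$ be obtained from $R$ by keeping only the Euler factors with
  $\ell\leq N$. Then
  \begin{equation*}
    \lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_T^{2T}\abs{R-R_N}^2\,dt=0 .
  \end{equation*}
  For $v>0$ this follows from absolute convergence. For $v=0$ it is the
  classical consequence of the Vinogradov--Korobov zero-free region and
  the mean value theorem for Dirichlet polynomials. The gaps in $[T,2T]$
  are asymptotically equal. So replacing $R$ by $R_N$ in \eqref{eq:mean}
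  makes an error whose mean square over these $j$ is small when $N$ is
  large. The function $R_N$ is uniformly continuous and the gaps tend to
  zero. Its averages over the gaps therefore have the same limiting
  distribution as $R_N(t)$ itself. By the Kronecker--Weyl theorem, this
  is the law of \eqref{eq:law} with the sum restricted to $\ell\leq N$.
  The series \eqref{eq:law} converges in $L^2$, and we let $N\to\infty$.
\end{proof}

\end{document}
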